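\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\MC}{\mathcal M}
\newcommand{\NC}{\mathcal N}
\newcommand{\FC}{\mathcal F}
\newcommand{\BC}{\mathcal B}
\newcommand{\PC}{\mathcal P}
\newcommand{\TC}{\mathcal T}
\newcommand{\HC}{\mathcal H}
\newcommand{\PB}{\mathbf P}
\newcommand{\K}{\mathsf K}
\newcommand{\V}{\mathsf V}
\newcommand{\B}{\mathsf B}
\newcommand{\U}{\mathsf U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

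\begin{document}

\title{Matroidal $q$-Schur algebras and their categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every oriented matroid we construct a flat $q$-deformation of the matroidal Schur algebra of Braden--Mautner. The deformations attached to an oriented matroid and to its dual are Ringel dual quasi-hereditary algebras. They centralize each other on the graded Grothendieck groups of the categories $\mathcal O$ of Kowalenko--Mautner.

We then categorify these algebras by bimodules acting on category $\mathcal O$. If the underlying matroid is representable over the ground field, the Grothendieck ring is the $q$-Schur algebra. In general it is the localization of that algebra at $1-q^2$, and the $q$-Schur algebra consists of the classes of the left perfect objects. The oriented matroid need not be realizable, and the programs need not be Euclidean.
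\end{abstract}

\maketitle

\section{Introduction}

In \cite{KM}, Kowalenko--Mautner attached a finite-dimensional algebra $A(\PB,U)$ to a generic oriented matroid program $\PB$ and a parameter space $U$. Its modules generalize the hypertoric category $\mathcal O$ of Braden--Licata--Proudfoot--Webster \cite{GDKD}. The construction was meant as groundwork for a further problem, posed in \cite[Section 1.5]{KM}: to $q$-deform and categorify the matroidal Schur algebras of \cite{BM}, including those of non-realizable orientable matroids. For hypertoric varieties this is stated there as an expectation. The existence of matroidal $q$-Schur algebras was predicted again recently by Eberhardt--Mautner \cite[Section 1.2]{EM2}.

In this paper we construct the deformation and a categorification. We begin by recalling the algebras to be deformed.

\subsection{Matroidal Schur algebras}

Let $M$ be a matroid on $E$ with rank function $r$. Loops and coloops do not affect its Schur algebras, and we assume that there are none. A flat is \emph{cyclic} if it is a union of circuits. For flats $W\subset X$ we write $M^W_X=(M|X)/W$.

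For a matroid $N$, let $\B(N)$ be the span of the monomials $\omega_b$ indexed by the bases $b$, inside the integral exterior algebra on the ground set. These monomials are declared orthonormal. Let $\check\U(N)\subset\B(N)$ be the kernel of exterior multiplication by $\sum_i\omega_i$, and let $\U(N)\subset \B(N)$ be the kernel of the simplicial boundary map. The rank of $\check\U(N)$ is the unsigned M\"obius invariant $\mu^+(N)$. Put
\[ \B=\bigoplus_{W\subset X}\B(M^W_X), \]
where $W$ and $X$ run over cyclic flats. The \emph{matroidal Schur algebra} $\check R(M)\subset\End_\ZZ(\B)$ is generated by the operators
\[ \B(M^W_Z)\to\B(M^W_X),\quad v\mapsto v\wedge u \qquad (\text{for all } W\subset Z \text{ at once}), \]
where $u\in\check\U(M^Z_X)$, together with their adjoints. The algebra $R(M)$ is defined in the same way from left multiplication by the spaces $\U$.

\begin{thm}[Braden--Mautner \cite{BM}]\label{thm-BM}
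The algebras $R(M)$ and $\check R(M)$ are each other's centralizers on $\B$. They are quasi-hereditary and Ringel dual, and $R(M)\cong\check R(M^\vee)$.
\end{thm}

For unimodular arrangements these algebras describe perverse sheaves on affine hypertoric varieties \cite{BM2}.

\subsection{Main results}

Let $\A=\ZZ[q,q^{-1}]$ and $h=1-q^2$. Let $\MC$ be an orientation of $M$. In Section~\ref{subsec-minors} we choose a generic program $\PB^W_X$ on each minor $\MC^W_X$ between cyclic flats. Any generic program for $\MC$ may be taken as $\PB^\varnothing_E$.

Let $\K^W_X$ be the free $\A$-module on the bounded feasible topes of $\PB^W_X$. This is the Grothendieck group of graded projective modules in category $\mathcal O$ for that program. Put $\K=\bigoplus\K^W_X$.

\begin{thm}\label{thm-schur}
For every oriented matroid $\MC$ there is an $\A$-algebra $S_q(\MC)$, free of finite rank, such that $S=S_q(\MC)$ and $S^\vee=S_{-q}(\MC^\vee)$ act on $\K$ with the following properties.
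\begin{enumerate}
\item Setting $q=1$ turns $(S,\K,S^\vee)$ into $(\check R(M),\B,R(M))$.
\item After base change to any commutative $\A$-algebra, $S$ and $S^\vee$ act faithfully on $\K$ and each is the centralizer of the other.
\item After base change to any field, $S$ and $S^\vee$ are quasi-hereditary and $\K$ is a full tilting module for each. In particular, they are Ringel dual.
\end{enumerate}
\end{thm}

We call $S_q(\MC)$ the \emph{matroidal $q$-Schur algebra}. Its specializations to fields do not depend on the chosen programs (Corollary~\ref{cor-indep}). The Gram matrices of its standard modules are the $q$-intersection matrices of \cite{EM1}, as anticipated in \cite{EM2} (Remark~\ref{rem-EM}).

To state the categorification, fix a field $k$ and write $\PB_X=\PB^\varnothing_X$. Let $\wt A(\PB)$ be the deformed algebra of \cite[Definition 3.1]{KM}, which needs no parameter space.

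\begin{thm}\label{thm-cat}
Let $\MC$ be an oriented matroid. The sums below are over cyclic flats.
\begin{enumerate}
\item[(a)] Suppose that $V\subset k^E$ represents the underlying matroid $M$, and let $V_X$ be its projection to $k^X$. There is a monoidal triangulated category $\HC$ of complexes of graded bimodules over $\bigoplus_XA(\PB_X,V_X)$, perfect on each side, with
\[ K_0(\HC)\cong S_q(\MC). \]
\item[(b)] Let $M$ be arbitrary and $k$ infinite. There is a monoidal triangulated category $\wt\HC$ of complexes of graded bimodules over $\bigoplus_X\wt A(\PB_X)$ with
\[ K_0(\wt\HC)\cong S_q(\MC)[h^{-1}]. \]
The subring $S_q(\MC)$ is exactly the set of classes of objects that are perfect as left modules.
\end{enumerate}
In both cases, derived tensor product with the left perfect objects induces the action of $S_q(\MC)$ on $\bigoplus_X\K^\varnothing_X$.
\end{thm}

The representation in (a) need have no relation to the orientation. Thus, over an infinite field, (a) covers all uniform oriented matroids, with Euclidean or non-Euclidean programs. Applied to $\MC^\vee$, the theorem categorifies $R(M)$.

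\begin{ex}
Let $M=U_{1,n}$ with $n\geq2$. Then $S_q(\MC)$ is the path algebra of the quiver with vertices $\varnothing$ and $E$, an arrow $x\colon\varnothing\to E$ and an arrow $x^\dagger$ in the other direction, modulo the relation
\[ x^\dagger x=(1+q^2+\dots+q^{2n-2})\,1_\varnothing. \]
The scalar is the graded dimension of $k[u]/(u^n)$, the endomorphism ring of the indecomposable projective-injective module in category $\mathcal O$.
\end{ex}

\begin{remark}
The two cases of Theorem~\ref{thm-cat} differ because a parameter space that projects to a parameter space on every flat is already a representation of $M$. In (b) we do not claim that the Grothendieck group of the left perfect objects embeds in $K_0(\wt\HC)$. Also, our bimodules take the place of the Harish-Chandra bimodules proposed in \cite{KM}, but we do not compare them with Harish-Chandra bimodules over hypertoric enveloping algebras.
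\end{remark}

\subsection{Method and earlier work}

The main tool is an idempotent $\pi$ on the span of all sign vectors, self-adjoint for Varchenko's form \cite{Var}. It is an alternating sum over the covectors on which the objective is positive, and it lifts to a bimodule resolution of $A(\PB,U)$. A matroid and its dual give commuting idempotents, whose common image is $\K[h^{-1}]$.

Several ingredients come from elsewhere. For real arrangements and $q=1$, the sum defining $\pi$ is the Dynkin element of Aguiar--Mahajan \cite{AM1}, and our operators $\iota_C,\iota_C^*$ follow the pattern of their $q$-bimonoids \cite{AM2}. Similar complexes compute vanishing cycles in \cite{FKS}. The topological input is a theorem of Novik--Postnikov--Sturmfels \cite{NPS}. At $q=1$ we use the Heaviside functions of Varchenko--Gelfand \cite{VG}. Once the commuting operators are available, Section~\ref{subsec-double} adapts the argument of \cite[Section 2]{BM}.

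The closest earlier categorification is that of Braden--Proudfoot--Webster \cite{BPW}, for the convolution algebra of a single symplectic resolution. Mautner \cite{Mau} gives a presentation of the undeformed Schur algebras.

\subsection{Outline of paper}
Section~\ref{sec-comb} contains the combinatorial preliminaries. Section~\ref{sec-lattice} treats the idempotent $\pi$ for one program. We prove Theorem~\ref{thm-schur} in Section~\ref{sec-schur} and Theorem~\ref{thm-cat} in Section~\ref{sec-cat}.

\section{Combinatorial setup}\label{sec-comb}

Our reference for oriented matroids is \cite{OM}. As in \cite{KM}, a \emph{sign vector} has no zero entries, and $d_{\alpha\beta}$ counts the entries in which $\alpha$ and $\beta$ differ. We say that $F$ is a \emph{face} of $\alpha$ if $F\circ\alpha=\alpha$. We often use \emph{orthogonality}: if the supports of a vector and a covector meet, then they agree at one common element and are opposite at another.

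\subsection{Objectives and lifts}

Let $\NC$ be an oriented matroid without loops or coloops. An \emph{objective} on $\NC$ is an extension by an element $f$ in general position. Each cocircuit of $\NC$ then acquires a nonzero sign at $f$, and we call it \emph{positive} if that sign is $+$. A \emph{lift} of $\NC$ is an objective on $\NC^\vee$. It singles out one of the two signings of each circuit as positive.

The constructions of \cite{KM} use a generic program only through its objective and its lift, and every such pair comes from a program \cite[Section 1.4 and Remark 2.1]{KM}. A sign vector is \emph{bounded} if no positive cocircuit is a face of it, and \emph{feasible} if no positive circuit is a face of it \cite[Proposition 2.16]{KM}. We write $\BC$ and $\FC$ for these two sets and $\PC=\BC\cap\FC$. Every tope of $\NC$ is feasible. Let $\TC\subset\PC$ be the set of bounded topes of $\NC$.

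For a subset $J$ of the ground set, let $[\alpha,J]=1$ if all sign vectors that agree with $\alpha$ on $J$ are bounded, and let $[\alpha,J]=0$ otherwise.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item If $[\alpha,J]=1$, then $J$ is spanning.
\item For a basis $b$, the set $\BC_b=\{\alpha\mid[\alpha,b]=1\}$ consists of the sign vectors with one prescribed restriction to $b$.
\item $|\PC|$ is the number of bases, and $|\TC|=\mu^+(N)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $J$ is not spanning, some positive cocircuit vanishes on $J$. This gives (1).

The set $b\cup\{f\}$ supports a circuit $G$ with $G(f)=+$. By orthogonality, every positive cocircuit is opposite to $G$ somewhere on $b$. On the other hand, for $i\in b$ the cocircuit that vanishes on $b\setminus\{i\}$ and is opposite to $G$ at $i$ is positive. Hence $[\alpha,b]=1$ if and only if $\alpha|_b=G|_b$.

The first count in (3) is \cite[Corollary 2.15]{KM}. The elements of $\TC$ are the bounded regions on the negative side of $f$. Their number is the beta invariant of the free extension of $N$ \cite[Section 4.6]{OM}, which is $\mu^+(N)$.
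\end{proof}

\subsection{The positive complex}

Let $\Sigma$ be the set of covectors of $\NC$, including $0$, all of whose cocircuit faces are positive. Its nonzero elements are the cells of the bounded complex of the affine oriented matroid defined by $f$. The cell $F$ has dimension $\rho(F)-1$, where $\rho$ is the rank in the poset of covectors. Put
\[ \Sigma(\alpha,J)=\{F\in\Sigma\mid F(i)\neq-\alpha(i)\text{ for all }i\in J\}. \]
Thus $\Sigma(\alpha,J)=\{0\}$ exactly when $[\alpha,J]=1$.

\begin{thm}[{\cite[Theorem 2.2]{NPS}}]\label{thm-NPS}
If $\Sigma(\alpha,J)\neq\{0\}$, then its augmented cellular chain complex over any field is exact.
\end{thm}

In \cite{NPS} this is phrased as the statement that the bounded complex supports a cellular resolution of the oriented matroid ideal. The complexes above are multigraded pieces of that resolution. Taking Euler characteristics gives
\begin{equation}\label{eq-euler}
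\sum_{F\in\Sigma(\alpha,J)}(-1)^{\rho(F)}=[\alpha,J].
\end{equation}

\subsection{Programs on minors}\label{subsec-minors}

For each cyclic flat $X$ of $\MC$, choose an objective on $\MC|X$. For each cyclic flat $W$, choose a lift of $\MC/W$. We require no compatibility among these choices. The minor $\MC^W_X$ inherits an objective from $\MC|X$ by contraction and a lift from $\MC/W$ by restriction. This defines $\PB^W_X$ and the sets $\PC^W_X$ and $\TC^W_X$.

The cyclic flats of $\MC^\vee$ are the complements of those of $\MC$. The same choices therefore serve for $\MC^\vee$, with objectives and lifts exchanged.

We identify a tope $C$ of $\MC^Z_X$ with a covector of $\MC|X$ whose zero set is $Z$. Let $W\subset Z$ and let $\gamma$ be a sign vector on $Z\setminus W$. By orthogonality, a circuit that is a face of the concatenation $(\gamma,C)$ is supported in $Z$. Hence
\begin{equation}\label{eq-feas}
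(\gamma,C)\text{ is feasible if and only if }\gamma\text{ is feasible.}
\end{equation}
This holds whether or not the flats $Z$ and $X$ are cyclic. Restrictions of feasible sign vectors are feasible, so $F\circ\beta$ is feasible for every covector $F$ and every feasible $\beta$.

For a sign vector $\alpha$ on $X\setminus W$, let $Z(\alpha)$ be the union of $W$ and the supports of the circuits of $\MC^W_X$ that are faces of $\alpha$. The next lemma is an oriented form of the convolution formula of \cite{KRS} for the number of bases.

\begin{lem}\label{lem-decomp}
The set $Z(\alpha)$ is a cyclic flat. The elements $\alpha\in\PC^W_X$ with $Z(\alpha)=Z$ are the pairs $(\gamma,C)$ with $C\in\TC^Z_X$ and $\gamma$ a feasible tope of $(\MC^W_Z)^\vee$. Every such $\gamma$ lies in $\PC^W_Z$.
\end{lem}

\begin{proof}
Each element lies in the support of a circuit face of $\alpha$ or of a cocircuit face of $\alpha$, and not both \cite[Section 3.4]{OM}. So $Z(\alpha)$ is cyclic, and it is the zero set of the largest covector face $C$ of $\alpha$. The remaining part $\gamma$ is a vector of full support, that is, a tope of the dual. Conversely, if $\gamma$ is such a vector, then it has no cocircuit face, and every cocircuit face of $(\gamma,C)$ is a face of $C$. The lemma now follows from \eqref{eq-feas}.
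\end{proof}

\section{The lattice of a program}\label{sec-lattice}

In this section $\NC$ has rank $r$ and $n$ elements, and it is equipped with an objective and a lift.

\subsection{The idempotent $\pi$}

Let $\V$ be the free $\A$-module on all sign vectors, with the bilinear form $\langle\alpha,\beta\rangle=q^{d_{\alpha\beta}}$. This form is a tensor product of $n$ forms of determinant $h$, so it is perfect on $\V[h^{-1}]$. For a covector $F$ define
\[ \pi_F(\beta)=q^{d_{\beta,F\circ\beta}}\,F\circ\beta, \qquad\text{and put}\qquad \pi=\sum_{F\in\Sigma}(-1)^{\rho(F)}\pi_F. \]

\begin{lem}\label{lem-pi}
If $I$ is the set on which $\alpha$ and $\beta$ agree, then
\begin{equation}\label{eq-form}
\langle\alpha,\pi\beta\rangle=q^{d_{\alpha\beta}}\sum_{J\subset I}[\beta,J]\,h^{|J|}q^{2|I\setminus J|}.
\end{equation}
The operator $\pi$ is a self-adjoint idempotent whose kernel is spanned by the unbounded sign vectors. It preserves the span of $\FC$ and the span of the topes.
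\end{lem}

\begin{proof}
Let $c_i(F)$ be $0$ if $F(i)=-\beta(i)$ and $1$ otherwise. Computing one coordinate at a time,
\[ \langle\alpha,\pi_F\beta\rangle=q^{d_{\alpha\beta}}\prod_{i\in I}\bigl(q^2+h\,c_i(F)\bigr). \]
Expanding the product and applying \eqref{eq-euler} gives \eqref{eq-form}. This expression is symmetric in $\alpha$ and $\beta$, and it vanishes when $\beta$ is unbounded. So $\pi$ is self-adjoint and kills the unbounded sign vectors. Since $\pi\beta-\beta$ is always a combination of unbounded sign vectors, $\pi$ is an idempotent with the stated kernel. The last assertion holds for each $\pi_F$.
\end{proof}

\begin{defi}
Write $\hat\alpha=\pi\alpha$. Let $\K=\pi(\A\FC)$, a direct summand of $\A\FC$ with basis $\{\hat\alpha\mid\alpha\in\PC\}$. Let $\Delta\subset\K$ be the span of $\{\hat C\mid C\in\TC\}$. We give $\K$ the form
\[ (v,w)=h^{-r}\langle v,w\rangle. \]
\end{defi}

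By \eqref{eq-form} and Lemma~\ref{lem-basic}, this form takes values in $\A$, and
\begin{equation}\label{eq-pm1}
(\hat\alpha,\hat\beta)\big|_{q=\pm1}=(\pm1)^{d_{\alpha\beta}}\,\bigl|\{b\mid\alpha,\beta\in\BC_b\}\bigr|.
\end{equation}

\subsection{The specialization $q=1$}

Let $m_J(\beta)$ be $1$ if $\beta$ is positive on $J$ and $0$ otherwise, extended linearly. Fix a chirotope $\chi$ of $\NC$ and define
\[ \sigma\colon\K|_{q=1}\to\B(N),\qquad \sigma(v)=\sum_b m_b(v)\,\chi(b)\,\omega_b. \]

\begin{prop}\label{prop-sigma}
At $q=1$, the functional $m_J$ vanishes on the image of $\pi$ unless $J$ is spanning. The map $\sigma$ is an isometric isomorphism, and it carries $\Delta|_{q=1}$ onto $\check\U(N)$.
\end{prop}

\begin{proof}
If $J$ is not spanning, choose a positive cocircuit $F$ that vanishes on $J$. We have $\pi\pi_F=0$, and taking adjoints gives $\pi_F\pi=0$. At $q=1$ it follows that $m_J\pi=m_J\pi_F\pi=0$.

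The indicator function of $\BC_b$ is $\pm m_b$ plus a combination of the $m_J$ with $J\subsetneq b$. It vanishes on unbounded sign vectors, so it takes the same value on $\alpha$ and on $\hat\alpha$. Therefore
\[ \sigma(\hat\alpha)=\sum_{b\,:\,\alpha\in\BC_b}\pm\,\omega_b, \]
with signs depending only on $b$. By \eqref{eq-pm1}, $\sigma$ is an isometry.

For a signed circuit $G$, consider the function
\[ \phi_G=\prod_{G(i)=+}m_i\prod_{G(i)=-}(m_i-1). \]
If $G$ is positive, $\phi_G$ vanishes on $\FC$. Hence the $m_J$ with $J$ independent span all functions on $\FC$, over any field. Together with the first paragraph, this shows that $\sigma$ is injective over every field. Its source and target have equal rank by Lemma~\ref{lem-basic}, so it is an isomorphism.

Now let $v\in\Delta|_{q=1}$. Let $J$ be a spanning set of size $r+1$, and let $G$ be a signed circuit contained in it. By the formula for circuits in terms of the chirotope, the coefficient of $\omega_J$ in $(\sum_i\omega_i)\wedge\sigma(v)$ is $\pm\sum_iG(i)\,m_{J\setminus\{i\}}(v)$. The function $(\phi_G-\phi_{-G})\,m_{J\setminus\underline G}$ equals $\sum_iG(i)\,m_{J\setminus\{i\}}$ up to terms of degree less than $r$. It vanishes on topes, and $v$ is a combination of topes. So the coefficient is zero, and $\sigma(v)\in\check\U(N)$. Finally, the image of $\Delta|_{q=1}$ is a direct summand of $\B(N)$ of rank $\mu^+(N)$, so it is all of $\check\U(N)$.
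\end{proof}

By \eqref{eq-pm1}, the Gram matrices at $q=1$ and $q=-1$ are conjugate under a diagonal matrix of signs. Thus both are positive definite.

\subsection{Duality}

Apply the construction above to the dual program, with $-q$ in place of $q$. We obtain a form $\langle\,,\rangle^\vee$ and an idempotent $\pi^\vee$ on the same module $\V$. We also obtain a lattice $\K^\vee$ with basis $\{\pi^\vee\beta\mid\beta\in\PC\}$ and form $h^{r-n}\langle\,,\rangle^\vee$. Define
\[ T\beta=\sum_\gamma(-q)^{d_{\beta\gamma}}\gamma. \]
This operator is a tensor product over the coordinates, and
\begin{equation}\label{eq-T}
\langle T\beta,\gamma\rangle=h^n\delta_{\beta\gamma},\qquad
\langle T\beta,T\gamma\rangle=h^n\langle\beta,\gamma\rangle^\vee.
\end{equation}
Hence $\pi'=T\pi^\vee T^{-1}$ is a self-adjoint idempotent on $\V[h^{-1}]$. Its kernel is spanned by the $T\beta$ with $\beta$ infeasible, so its image is the span of $\FC$. In the same way, the image of $\pi$ on $\V[h^{-1}]$ is the span of $T\BC$.

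\begin{prop}\label{prop-dual}
The idempotents $\pi$ and $\pi'$ commute, and the form on $\K$ is perfect. The map $\tau=h^{r-n}T$ is an isometric isomorphism $\K^\vee\to\K$. It takes $\{\pi^\vee\beta\}_{\beta\in\PC}$ to the basis dual to $\{\hat\alpha\}_{\alpha\in\PC}$.
\end{prop}

\begin{proof}
The self-adjoint operator $\pi$ preserves the image of $\pi'$, so the two commute. Thus $\K[h^{-1}]$, the image of $\pi\pi'$, is an orthogonal summand of $\V[h^{-1}]$. The Gram determinant of $\K$ is therefore an element of $\A$ that becomes a unit in $\A[h^{-1}]$. It does not vanish at $q=\pm1$, so it is a unit in $\A$.

The image of $\pi\pi'$ is also $T\K^\vee[h^{-1}]$, and $\tau$ is an isometry by \eqref{eq-T}. For $\alpha,\beta\in\PC$ we have
\[ (\tau\pi^\vee\beta,\hat\alpha)=h^{-n}\langle T\pi^\vee\beta,\alpha\rangle. \]
This is the coefficient of $\alpha$ in $\pi^\vee\beta$. It equals $\delta_{\alpha\beta}$, because $\pi^\vee\beta-\beta$ is a combination of infeasible sign vectors.
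\end{proof}

\section{The $q$-Schur algebra}\label{sec-schur}

In this section all flats named by letters are cyclic. We apply Section~\ref{sec-lattice} to each program $\PB^W_X$ and now write
\[ \V=\bigoplus\V^W_X,\qquad \K=\bigoplus\K^W_X,\qquad \K^W=\bigoplus_X\K^W_X,\qquad \Delta^W=\bigoplus_X\Delta^W_X. \]
The sums are orthogonal, and $\pi,\pi',\tau$ act on each summand separately. We write $*$ for adjoints with respect to $\langle\,,\rangle$ and $\dagger$ for adjoints on $\K$ with respect to $(\,,)$.

\subsection{Two commuting actions}

For a tope $C$ of $\MC^Z_X$, define
\[ \iota_C\colon\V^W_Z\to\V^W_X,\qquad\gamma\mapsto(\gamma,C), \]
for all $W\subset Z$, and extend by zero to $\V$. Its adjoint is $\iota_C^*(\gamma,\beta)=q^{d_{\beta C}}\gamma$. Both preserve the span of the feasible sign vectors, by \eqref{eq-feas}. So $x_C=\pi\iota_C$ is an endomorphism of $\K$. Its adjoint is
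\begin{equation}\label{eq-dagger}
x_C^\dagger=h^{r(Z)-r(X)}\,\pi\iota_C^*,
\end{equation}
which preserves $\K$ because the form is perfect.

\begin{defi}
The algebra $S=S_q(\MC)$ is the subalgebra of $\End_\A(\K)$ generated by the $x_C$ and $x_C^\dagger$, for all $Z\subset X$ and $C\in\TC^Z_X$.
\end{defi}

When $Z=X$ the tope $C$ is empty, and $x_C$ is the projection $1_X$ onto $\bigoplus_W\K^W_X$.

The algebra $S^\vee=S_{-q}(\MC^\vee)$ acts on $\K$ through $\tau$. It is generated by operators $y_G$ and $y_G^\dagger$, where $W\subset W'$ and $G$ is a feasible tope of $(\MC^W_{W'})^\vee$. Up to powers of $h$ depending only on $W$ and $W'$, these are $\pi'\iota'_G$ and $\pi'\iota_G'^{\,*}$, where
\[ \iota'_G\colon\V^{W'}_X\to\V^W_X,\qquad v\mapsto TG\otimes v. \]

\begin{lem}\label{lem-commute}
On $\V[h^{-1}]$, each of $\pi,\iota_C,\iota_C^*$ commutes with each of $\pi',\iota'_G,\iota_G'^{\,*}$. In particular, $S$ commutes with $S^\vee$.
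\end{lem}

\begin{proof}
The operators $\pi,\iota_C,\iota_C^*$ preserve the image of $\pi'$, and this list is closed under adjoints. So they commute with $\pi'$. By symmetry, $\iota'_G$ and $\iota_G'^{\,*}$ commute with $\pi$.

The products $\iota_C\iota'_G$ and $\iota'_G\iota_C$ vanish unless $W'\subset Z$. In that case both send $v\in\V^{W'}_Z$ to $TG\otimes v\otimes C$.

Next compare $\iota_C\iota_G'^{\,*}$ and $\iota_G'^{\,*}\iota_C$. We may assume $W\subset Z$ and $W'\subset X$, and both are maps $\V^W_Z\to\V^{W'}_X$. If $W'\subset Z$, the two factors act on disjoint sets of coordinates and commute. Otherwise the first product is zero. Moreover, the vector $G$ and the covector $C$ of $\MC^W_X$ then have intersecting supports, so $G(i)=-C(i)\neq 0$ for some $i$. By \eqref{eq-T} in the coordinate $i$, the second product is zero as well. The remaining cases follow by taking adjoints.
\end{proof}

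\subsection{Double centralizers and Ringel duality}\label{subsec-double}

\begin{lem}\label{lem-filt}
\begin{enumerate}
\item If $\alpha=(\gamma,C)$ as in Lemma~\ref{lem-decomp}, then $x_C\hat\gamma-\hat\alpha$ is a combination of the $\hat\beta$ with $Z(\beta)\subsetneq Z(\alpha)$.
\item Let $\mathcal I$ be a downward closed set of cyclic flats. The images of the $x_C$, for $C\in\TC^Z_X$ with $Z\in\mathcal I$, together span the submodule with basis $\{\hat\alpha\mid Z(\alpha)\in\mathcal I\}$.
\item The orthogonal complement of $\Delta^Z$ in $\K^Z$ is the sum of the images of the operators $y_G\colon\K^{Z'}\to\K^Z$ with $Z'\supsetneq Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $\hat\gamma-\gamma$ is a combination of feasible sign vectors $\gamma'$ that have a cocircuit face. By orthogonality, $Z(\gamma',C)=Z(\gamma')\subsetneq Z(\alpha)$ for each of them. This gives (1). For $C\in\TC^Z_X$, the image of $x_C$ lies in the span of the $\hat\beta$ with $Z(\beta)\subset Z$. So (2) follows from (1) by induction.

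Apply (2) to $\MC^\vee$. It says that the sum in (3) is spanned by the $\tau\pi^\vee\beta$ for which $\beta\in\PC^Z_X$ is not a tope of $\MC^Z_X$. By Proposition~\ref{prop-dual}, this span is the orthogonal complement of $\Delta^Z$.
\end{proof}

Number the cyclic flats $Z_1,\dots,Z_\ell$ so that $Z_s\subset Z_t$ implies $s\leq t$.

\begin{thm}\label{thm-basis}
The elements
\begin{equation}\label{eq-basis}
x_Cx_{C'}^\dagger\qquad(Z\subset X\cap Y,\ C\in\TC^Z_X,\ C'\in\TC^Z_Y)
\end{equation}
form an $\A$-basis of $S$. After any base change, they form a basis of the centralizer of $S^\vee$ on $\K$.
\end{thm}

\begin{proof}
We work over an arbitrary commutative $\A$-algebra. The operator \eqref{eq-basis} kills $\K^W$ unless $W\subset Z$, and on $\K^Z$ it is
\begin{equation}\label{eq-rankone}
v\mapsto(v,\hat C')\,\hat C.
\end{equation}
The form is perfect and the $\hat C$ are part of a basis. So for fixed $Z$ the maps \eqref{eq-rankone} form a basis of the endomorphisms of $\K^Z$ that kill $(\Delta^Z)^\perp$ and have image in $\Delta^Z$. Considering the last $Z$ that occurs in a linear relation shows that the elements \eqref{eq-basis} are independent.

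Suppose that $s$ commutes with $S^\vee$. It then preserves each $\K^W$. Assume that $s$ kills $\K^{Z_u}$ for all $u>t$, and put $Z=Z_t$. By Lemma~\ref{lem-filt}(3), $s$ kills $(\Delta^Z)^\perp\subset\K^Z$. The same applies to $s^\dagger$, so $s(\K^Z)\subset\Delta^Z$. After subtracting a combination of the elements \eqref{eq-basis} for this $Z$, we may therefore assume that $s$ also kills $\K^Z$. By descending induction on $t$, the elements \eqref{eq-basis} span the centralizer. They lie in $S$, and $S$ lies in the centralizer by Lemma~\ref{lem-commute}.
\end{proof}

Together with the dual statement, this proves Theorem~\ref{thm-schur}(2).

\begin{proof}[Proof of Theorem~\ref{thm-schur}(3)]
Let $J_t$ be the span of the elements \eqref{eq-basis} with $Z\in\{Z_1,\dots,Z_t\}$. It is the annihilator of $\bigoplus_{u>t}\K^{Z_u}$, so it is a two-sided ideal. Put $Z=Z_t$ and $\bar S=S/J_{t-1}$.

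By Theorem~\ref{thm-basis}, $1_Z\bar S1_Z$ has rank one, $\bar S1_Z$ has as a basis the $x_C$ with $C\in\bigsqcup_X\TC^Z_X$, and multiplication
\[ \bar S1_Z\otimes1_Z\bar S\to J_t/J_{t-1} \]
is bijective. Thus the $J_t$ give a heredity chain over every field. Acting on the generator of $\K^Z_Z$ identifies the standard module $\bar S1_Z$ with $\Delta^Z$.

By Lemma~\ref{lem-filt}, the quotient $J_t\K^W/J_{t-1}\K^W$ has the basis $\{x_C\hat\gamma\}$, where $\gamma$ runs over the feasible topes of $(\MC^W_Z)^\vee$. It is therefore a direct sum of copies of $\Delta^Z$, with multiplicity
\begin{equation}\label{eq-mult}
(\K^W:\Delta^Z)=\mu^+\bigl((M^W_Z)^\vee\bigr)
\end{equation}
if $W\subset Z$, and zero otherwise. The perfect form makes $\K^W$ self-dual with respect to $\dagger$, so $\K^W$ is tilting. Its highest weight is $W$, so $\K$ contains every indecomposable tilting module as a summand. The same argument applies to $S^\vee$.
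\end{proof}

\subsection{Comparison with the algebra of Braden--Mautner}

\begin{proof}[Proof of Theorem~\ref{thm-schur}(1)]
Choose a chirotope $\chi_X$ of each $\MC|X$. Define a chirotope $\chi^W_X$ of $\MC^W_X$ by $\chi_X(b_0,b)=\chi_W(b_0)\chi^W_X(b)$, where $b_0$ is a basis of $W$. Then
\[ \chi^W_X(b_1,b_2)=\chi^W_Z(b_1)\chi^Z_X(b_2) \]
for bases $b_1$ of $M^W_Z$ and $b_2$ of $M^Z_X$. Proposition~\ref{prop-sigma} gives an isometric isomorphism $\sigma\colon\K|_{q=1}\to\B$.

Set $q=1$. Take $v\in\K^W_Z$ and $C\in\TC^Z_X$, and put $w=v\otimes\hat C$. A positive cocircuit of $\MC^Z_X$ is also a positive cocircuit of $\MC^W_X$. So $w-\iota_Cv$ is a combination of unbounded sign vectors, and $x_Cv=\pi w$. We have
\[ m_J(w)=m_{J\cap Z}(v)\,m_{J\setminus Z}(\hat C). \]
This vanishes unless $J\cap Z$ spans $M^W_Z$ and $J\setminus Z$ spans $M^Z_X$, and in particular it vanishes if $J$ is not spanning. The indicator function of $\BC_b$ takes the same value on $w$ and $\pi w$, so it follows that $m_b(\pi w)=m_b(w)$ for every basis $b$. Hence
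\[ \sigma(x_Cv)=\sigma(v)\wedge\sigma(\hat C). \]

The $\sigma(\hat C)$ form a basis of $\check\U(M^Z_X)$, so the generators of $S$ specialize to generators of $\check R(M)$. By Theorem~\ref{thm-basis}, $S|_{q=1}$ acts faithfully, so $S|_{q=1}=\check R(M)$. Its centralizer is $S^\vee|_{q=1}$, which is therefore $R(M)$ by Theorem~\ref{thm-BM}.
\end{proof}

\subsection{Consequences}

\begin{lem}\label{lem-faithful}
The algebra $S$ acts faithfully on $\bigoplus_Z\Delta^Z$ and on $\K^\varnothing$. An element of $S[h^{-1}]$ that preserves $\K^\varnothing$ lies in $S$.
\end{lem}

\begin{proof}
Work over $\QQ(q)$, or over $\QQ$ with $q=\pm1$. The form is nondegenerate on each $\Delta^Z$, since it is positive definite at $q=\pm1$. So the maps \eqref{eq-rankone} remain independent on $\Delta^Z$, and the action on $\bigoplus_Z\Delta^Z$ is faithful. By \eqref{eq-mult}, each $\Delta^Z$ is a subquotient of $\K^\varnothing$. This proves the first claim. It also shows that an element of $S$ acting by zero on $\K^\varnothing/(q\mp1)$ is divisible by $q\mp1$, which gives the second.
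\end{proof}

\begin{cor}\label{cor-indep}
For any homomorphism from $\A$ to a field $\FF$, the algebra $S\otimes_\A\FF$ is independent of the chosen objectives and lifts, up to isomorphism.
\end{cor}

\begin{proof}
The action of the generators on $\bigoplus_Z\Delta^Z$ does not involve the lifts, so $S$ does not depend on them. Dually, $S^\vee$ and its standard modules do not depend on the objectives. By the dual of \eqref{eq-mult}, neither do the standard multiplicities of $\K$ over $S^\vee$. These multiplicities determine the tilting module $\K\otimes\FF$, whose endomorphism algebra is $S\otimes\FF$.
\end{proof}

The bimodules of the next section correspond to a second basis of $S$.

\begin{lem}\label{lem-second}
With indices as in \eqref{eq-basis}, the operators
\[ s_{C,C'}=h^{r(Z)-r(Y)}\,\pi\iota_C\iota_{C'}^* \]
on $\K$ form an $\A$-basis of $S$.
\end{lem}

\begin{proof}
Let $W\subset Z$ and $\beta\in\PC^W_Y$, and define $c_i(F)$ as in the proof of Lemma~\ref{lem-pi}. Consider the coefficient of a fixed sign vector $\gamma$ in $\iota_{C'}^*\pi_F\beta$. It is a power of $q$ independent of $F$, times a factor $c_i(F)$ or $1-c_i(F)$ for each $i\in Z\setminus W$, times a factor $q^2+h\,c_i(F)$ for each $i\in Y\setminus Z$ with $\beta(i)=C'(i)$.

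By \eqref{eq-euler}, the coefficient of $\gamma$ in $\iota_{C'}^*\hat\beta$ is therefore an $\A$-linear combination of the elements $h^{|J\setminus Z|}[\beta,J]$. If $J$ is spanning, then $|J\setminus Z|\geq r(Y)-r(Z)$. So $s_{C,C'}$ preserves $\K$.

This operator commutes with $S^\vee$ by Lemma~\ref{lem-commute}, so it lies in $S$. It agrees with $x_Cx_{C'}^\dagger$ on $\K^Z$ and kills $\K^W$ for $W\not\subset Z$. If $Z=Z_t$, the two therefore differ by an element of $J_{t-1}$.
\end{proof}

\section{Categorification}\label{sec-cat}

We treat both parts of Theorem~\ref{thm-cat} together. In case (a), $V$ represents $M$. In case (b), we set $V=k^E$. A tilde marks objects of case (b) when we need to distinguish them. Modules are graded left modules, and $q$ denotes the grading shift. From now on, flats are not assumed cyclic unless we say so.

\subsection{A bimodule resolution}

Let $u_i$ be the coordinate functions on $V$, placed in degree $2$. For a flat $X$, let $O_X\subset\Sym V^*$ be the subalgebra generated by the $u_i$ with $i\in X$. It is a polynomial ring in $r_V(X)$ variables, where $r_V(X)=r(X)$ in case (a) and $r_V(X)=|X|$ in case (b).

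Let $R_X$ be the free $O_X$-module on symbols $p_{\alpha\beta}$ of degree $d_{\alpha\beta}$. Here $\alpha$ and $\beta$ run over the sign vectors on $X$ that are feasible for the chosen lift of $\MC$. The nonzero products of these symbols are
\[ p_{\alpha\beta}\,p_{\beta\gamma}=p_{\alpha\gamma}\prod_{\alpha(i)=\gamma(i)\neq\beta(i)}u_i. \]
Write $e_\alpha=p_{\alpha\alpha}$. Thus $\wt R_X$ is the truncation to the feasible sign vectors of the cube algebra $D^{\otimes X}$ of \cite[Section 3.3]{KM}, where $D$ is the path algebra of the quiver $+\rightleftarrows-$.

For cyclic $X$, let $A_X$ be the quotient of $R_X$ by the ideal generated by the $e_\alpha$ with $\alpha$ unbounded. By \cite[Definition 3.1 and Lemma 3.9]{KM}, it is $A(\PB_X,V_X)$ in case (a) and $\wt A(\PB_X)$ in case (b).

Let $F$ be a covector of $\MC|X$ with zero set $Z$. Let $e_F$ be the sum of the $e_\alpha$ such that $F$ is a face of $\alpha$. By \eqref{eq-feas}, $e_FR_Xe_F=R_Z\otimes_{O_Z}O_X$. The multiplication rule gives an isomorphism of left $R_Z$-modules
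\begin{equation}\label{eq-gate}
e_FR_Xe_\beta\cong q^{d_{\beta,F\circ\beta}}\,R_Ze_{\beta|_Z}\otimes_{O_Z}O_X,
\end{equation}
and similarly on the right.

The ideal $\wt\Pi_F=\wt R_Xe_F\wt R_X$ has a basis consisting of the monomials $p_{\alpha\beta}u^a$ such that $a_i>0$ whenever $\alpha(i)=\beta(i)=-F(i)$. Let $\Pi_F=\wt\Pi_F\otimes_{\wt O_X}O_X$. Then
\begin{equation}\label{eq-Pi}
\Pi_Fe_\beta\cong q^{d_{\beta,F\circ\beta}}\,R_Xe_{F\circ\beta},
\end{equation}
so this bimodule lifts $\pi_F$. For cyclic $X$, the inclusions between the ideals and the incidence signs of $\Sigma$ define a complex of bimodules
\[ \Pi_\bullet=\bigoplus_{F\in\Sigma}\Pi_F, \]
with $\Pi_F$ in homological degree $\rho(F)$.

\begin{prop}\label{prop-res}
The complex $\Pi_\bullet$ is a resolution of $A_X$. The monomial $p_{\alpha\beta}u^a$ is zero in $\wt A_X$ unless $\{i\mid a_i=0\}$ spans $X$.
\end{prop}

\begin{proof}
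The homology in degree zero is $A_X$ by definition. As a complex of vector spaces, $\wt\Pi_\bullet$ is a direct sum of \emph{strands}, one for each monomial $p_{\alpha\beta}u^a$. This strand is the augmented chain complex of $\Sigma(\beta,J)$, where
\[ J=\{i\mid\alpha(i)=\beta(i),\ a_i=0\}. \]
Theorem~\ref{thm-NPS} and Lemma~\ref{lem-basic}(1) now give both claims in case (b).

As an $\wt O_X$-module, $\wt A_X$ therefore has projective dimension at most $r(X)$ and support of codimension at least $r(X)$. So it is Cohen--Macaulay. Its support meets any parameter space $U\subset k^X$ only at the origin, so a basis of $U^\perp$ is a regular sequence on it. Taking $U=V_X$ gives case (a).
\end{proof}

\begin{remark}\label{rem-EM}
The proof shows that $(\hat\alpha,\hat\beta)$ is the graded dimension of $e_\alpha A(\PB,U)e_\beta$, for any parameter space $U$. The elements of $\TC$ are the bounded chambers of the dual affine oriented matroid. So by \cite[Theorem 5.12]{KM}, the Gram matrix of $\Delta^Z_X$ is the $q$-intersection matrix of \cite{EM1} for the lift of $(\MC^Z_X)^\vee$, with $q$ replaced by $-q$.

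The ranks of these matrices are the weight multiplicities of the simple modules. It follows that the weight multiplicities for $\check R(M)$ in characteristic $p$ are at most those for $S_q(\MC)$ at a complex root of unity of $p$-power order.
\end{remark}

\subsection{The monoidal category}

Let $C$ and $C'$ be covectors of $\MC|X$ and $\MC|Y$ with the same zero set $Z$. Define an $(R_X,R_Y)$-bimodule
\[ Q(C,C')=R_Xe_C\otimes_{R_Z}e_{C'}R_Y. \]
By \eqref{eq-gate}, it is projective on each side. It is also free over the polynomial ring $O_X\otimes_{O_Z}O_Y$, which acts by bimodule endomorphisms. When $X$ and $Y$ are cyclic, define
\[ H(C,C')=A_Xe_C\otimes^L_{R_Z}e_{C'}A_Y=A_X\otimes^L_{R_X}Q(C,C')\otimes^L_{R_Y}A_Y. \]

The \emph{hull} of a set of objects is the smallest strictly full triangulated subcategory that contains them and is closed under grading shifts. In case (b) we also require closure under $-\otimes_kk[z]$, where $\deg z=2$. We do not add direct summands.

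\begin{defi}
Let $A=\bigoplus_XA_X$, the sum over cyclic flats. The category $\HC$ is the hull of the $H(C,C')$ in the derived category of graded $A$-bimodules.
\end{defi}

The main point is that $\HC$ is closed under tensor product. This rests on the following analogue of Mackey's formula.

\begin{lem}\label{lem-mackey}
Let $Y$ be a cyclic flat, and let $C_1,C_2$ be covectors of $\MC|Y$ with zero sets $X_1,X_2$. Then the $(R_{X_1},R_{X_2})$-bimodule $e_{C_1}A_Ye_{C_2}$ lies in the hull of the bimodules $Q(F_1,F_2)$.
\end{lem}

\begin{proof}
Let $L=Y\setminus(X_1\cup X_2)$. For $F\in\Sigma$ put
\[ F_1=(F\circ C_2)|_{X_1},\qquad F_2=(F\circ C_1)|_{X_2}. \]
These are covectors with the same zero set $Z$, namely the set of zeros of $F$ in $X_1\cap X_2$. Let $P=O_{X_1}\otimes_{O_Z}O_{X_2}$, a polynomial ring that maps to $O_Y$. Let $\mathfrak a_F\subset\wt O_Y$ be the ideal generated by the product of those $u_i$ with $i\in L$ and $C_1(i)=C_2(i)=-F(i)$. We claim that, up to a grading shift,
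\begin{equation}\label{eq-mackey}
e_{C_1}\wt\Pi_Fe_{C_2}\cong\wt Q(F_1,F_2)\otimes_{\wt P}\mathfrak a_F.
\end{equation}
Indeed, both sides are truncations to feasible sign vectors of tensor products over $i\in Y$. Up to shift, the factor at $i$ on either side is:
\begin{itemize}
\item $D$, if $i\in Z$;
\item $De_{F(i)}\otimes_{k[u_i]}e_{F(i)}D$, if $i\in(X_1\cap X_2)\setminus Z$;
\item $De_{F_1(i)}$, if $i\in X_1\setminus X_2$, and $e_{F_2(i)}D$, if $i\in X_2\setminus X_1$;
\item $u_ik[u_i]$ or $k[u_i]$, as prescribed by $\mathfrak a_F$, if $i\in L$.
\end{itemize}
The $\wt P$-module $\mathfrak a_F$ is a finitely generated module tensored over $k$ with a polynomial ring. So case (b) follows from Proposition~\ref{prop-res} and Hilbert's syzygy theorem.

In case (a) we must remove these polynomial factors. Filter $e_{C_1}\wt\Pi_\bullet e_{C_2}$ by the number of $i\in L$ for which $u_i$ divides a monomial. This is a finite filtration, compatible with the two actions and with $\wt O_Y$. The associated graded complex is a direct sum of complexes $\Gamma_J$ indexed by $J\subset L$, where $\Gamma_J$ collects the strands with $\{i\in L\mid a_i=0\}=J$.

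By the proof of Proposition~\ref{prop-res}, $\Gamma_J$ is exact unless $J\cup X_1\cup X_2$ spans $Y$. By \eqref{eq-mackey}, its terms are finite sums of shifts of modules
\[ \wt Q(F_1,F_2)\otimes_{\wt P}\wt O_Y/(u_i\mid i\in J). \]

Now apply $-\otimes^L_{\wt O_Y}O_Y$. This produces complexes of $(R_{X_1},R_{X_2})$-bimodules, since everything above is a module over the algebra
\[ \wt R_{X_1}\otimes_{\wt O_{X_1}}\wt O_Y\otimes_{\wt O_{X_2}}\wt R_{X_2}^{\mathrm{op}}, \]
which is free over $\wt O_Y$. The whole complex becomes $e_{C_1}A_Ye_{C_2}$, by Proposition~\ref{prop-res}. So this bimodule lies in the hull of the complexes
\[ Q(F_1,F_2)\otimes_P\mathrm{Kos}(O_Y;\,u_i,\ i\in J), \]
where $\mathrm{Kos}$ denotes the Koszul complex and $J\cup X_1\cup X_2$ spans $Y$.

For such $J$, the ring $O_Y/(u_i\mid i\in J)$ is a quotient of $P$, because $V$ represents $M$. The Koszul homology is therefore finitely generated over $P$. Hence the Koszul complex is quasi-isomorphic to a finite complex of finitely generated free $P$-modules, and the lemma follows.
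\end{proof}

\begin{prop}\label{prop-monoidal}
The category $\HC$ contains $A$ and is closed under $\otimes^L_A$. It is the hull of those $H(C,C')$ for which $Z$ is cyclic, $C\in\TC^Z_X$ and $C'\in\TC^Z_Y$.
\end{prop}

\begin{proof}
By \eqref{eq-Pi}, $A_X\otimes_{R_X}\Pi_F=0$ for nonzero $F\in\Sigma$. So for $Z=X=Y$ we get $H(0,0)=A_X\otimes^L_{R_X}A_X\cong A_X$. Next,
\[ H(C,C_1)\otimes^L_{A_Y}H(C_2,C')\cong A e_C\otimes^L_{R_{X_1}}e_{C_1}A_Ye_{C_2}\otimes^L_{R_{X_2}}e_{C'}A. \]
Replacing the middle factor by $Q(F_1,F_2)$ gives $H(C\circ F_1,C'\circ F_2)$. Closure under tensor product thus follows from Lemma~\ref{lem-mackey}.

Suppose that $i$ is a coloop of $M|Z$. Then $Z\setminus\{i\}$ is a flat, and $R_Z=R_{Z\setminus\{i\}}\otimes_kD$. The path algebra $D$ has the standard bimodule resolution
\[ 0\to\bigoplus_\pm q\,De_\pm\otimes_ke_\mp D\to\bigoplus_\pm De_\pm\otimes_ke_\pm D\to D\to0. \]
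Inserting it expresses $H(C,C')$ as a cone of generators with zero set $Z\setminus\{i\}$. So cyclic $Z$ suffice. Finally, $A_Xe_C=0$ if $C$ is unbounded, and likewise for $C'$.
\end{proof}

\subsection{The Grothendieck ring}

\begin{proof}[Proof of Theorem~\ref{thm-cat}]
Identify the class of $A_Xe_\alpha$ with $\hat\alpha\in\K^\varnothing_X$. Both are zero when $\alpha$ is unbounded. Give $A_Xe_\alpha\otimes k[z_1,\dots,z_m]$ the class $h^{-m}\hat\alpha$. The graded Cartan matrix of $A_X$ is invertible over $\ZZ[[q]]$. Hence the class of any finite iterated cone of such modules is well defined, being determined by Hilbert series.

Resolve $e_{C'}A_Ye_\beta$ by $e_{C'}\Pi_\bullet e_\beta$, and use \eqref{eq-gate} and \eqref{eq-Pi}. This represents $H(C,C')e_\beta$ by a finite complex of sums of shifts of such projective modules, with $m=r_V(Y)-r_V(Z)$. Its class is
\begin{equation}\label{eq-class}
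h^{r_V(Z)-r_V(Y)}\,\pi\iota_C\iota_{C'}^*\hat\beta.
\end{equation}
So each $H\in\HC$ defines an operator $\hat\beta\mapsto[He_\beta]$, and we obtain a ring homomorphism
\[ \kappa\colon K_0(\HC)\to\End(\K^\varnothing[h^{-1}]). \]
By Lemma~\ref{lem-faithful}, we may regard $S[h^{-1}]$ as a subring of the target.

\emph{Case (a).} The generators in Proposition~\ref{prop-monoidal} span $K_0(\HC)$ over $\A$. By \eqref{eq-class}, $\kappa$ sends them to the basis $\{s_{C,C'}\}$ of Lemma~\ref{lem-second}. So $\kappa$ is an isomorphism onto $S$.

The algebra $A$ is finite-dimensional and $R_Z$ is Noetherian, so each homology group of $H(C,C')$ is finite-dimensional. A bounded complex of projectives with finitely generated homology over a Noetherian ring is perfect. Hence $H(C,C')$ is perfect on the left and, by symmetry, on the right.

\emph{Case (b).} The sequence $0\to q^2k[z]\to k[z]\to k\to0$ shows that $-\otimes k[z]$ acts on $K_0(\wt\HC)$ as $h^{-1}$. The same generators therefore span $K_0(\wt\HC)$ over $\A[h^{-1}]$. Their images are $h^{-\nu}s_{C,C'}$, where
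\[ \nu=|Y\setminus Z|-r(Y)+r(Z). \]
So $\kappa$ is an isomorphism onto $S[h^{-1}]$.

The class of a left perfect object preserves $\K^\varnothing$, so it lies in $S$ by Lemma~\ref{lem-faithful}. For the converse it suffices to realize each $s_{C,C'}$. As $k$ is infinite, $M^Z_Y$ has a parameter space $U\subset k^{Y\setminus Z}$. A basis of $U^\perp$ consists of $\nu$ central elements of $\wt A_Y$ of degree $2$. The Koszul complex of $H(C,C')$ on these elements is
\[ \wt A_Xe_C\otimes^L_{\wt R_Z}\mathrm{Kos}(e_{C'}\wt A_Y;\,U^\perp). \]
It lies in $\wt\HC$ and has class $s_{C,C'}$.

By Proposition~\ref{prop-res}, the $\wt O_Y$-module $e_{C'}\wt A_Y$ is supported on points that vanish on a spanning subset of $Y$. Such a subset contains a basis of $M^Z_Y$. Since $U$ is a parameter space, the Koszul homology is supported where $u_i=0$ for all $i\in Y\setminus Z$. It is therefore finitely generated over $\wt O_Z$. Hence the displayed object has finitely generated homology over $\wt A_X$, and it is left perfect as before.
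\end{proof}

\begin{remark}
In case (b), the objects of $\wt\HC$ whose class lies in $S$ form a dense monoidal triangulated subcategory, which contains all left perfect objects. By Thomason's classification of dense subcategories \cite[Section 2]{Tho}, its Grothendieck ring is exactly $S_q(\MC)$.
\end{remark}

\begin{thebibliography}{BLPW10}

\bibitem[AM17]{AM1} M.~Aguiar and S.~Mahajan. \emph{Topics in hyperplane arrangements}. Mathematical Surveys and Monographs 226, American Mathematical Society, 2017.

\bibitem[AM20]{AM2} M.~Aguiar and S.~Mahajan. \emph{Bimonoids for hyperplane arrangements}. Cambridge University Press, 2020.

\bibitem[BLS+99]{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M.~Ziegler. \emph{Oriented matroids}. Second edition, Cambridge University Press, 1999.

\bibitem[BLPW10]{GDKD} T.~Braden, A.~Licata, N.~Proudfoot, and B.~Webster. Gale duality and Koszul duality. \emph{Adv. Math.} 225 (2010), 2002--2049.

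\bibitem[BM17]{BM} T.~Braden and C.~Mautner. Matroidal Schur algebras. \emph{J. Algebraic Combin.} 46 (2017), 51--75.

\bibitem[BM19]{BM2} T.~Braden and C.~Mautner. Ringel duality for perverse sheaves on hypertoric varieties. \emph{Adv. Math.} 344 (2019), 35--98.

\bibitem[BPW16]{BPW} T.~Braden, N.~Proudfoot, and B.~Webster. Quantizations of conical symplectic resolutions I: local and global structure. \emph{Ast\'erisque} 384 (2016), 1--73.

\bibitem[EM24]{EM1} J.~N.~Eberhardt and C.~Mautner. An intersection matrix for affine hyperplane arrangements. arXiv:2407.06008.

\bibitem[EM26]{EM2} J.~N.~Eberhardt and C.~Mautner. Koszul duality and determinant formulas for affine hyperplane arrangements. arXiv:2611.13050.

\bibitem[FKS17]{FKS} M.~Finkelberg, M.~Kapranov, and V.~Schechtman. Fourier transform on hyperplane arrangements. arXiv:1712.07432.

\bibitem[KRS99]{KRS} W.~Kook, V.~Reiner, and D.~Stanton. A convolution formula for the Tutte polynomial. \emph{J. Combin. Theory Ser. B} 76 (1999), 297--300.

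\bibitem[KM21]{KM} E.~Kowalenko and C.~Mautner. A category $\mathcal O$ for oriented matroids. arXiv:2102.11320.

\bibitem[Mau26]{Mau} C.~Mautner. Flag space, matroidal Schur algebras and the Steinberg representation. arXiv:2607.20779.

\bibitem[NPS02]{NPS} I.~Novik, A.~Postnikov, and B.~Sturmfels. Syzygies of oriented matroids. \emph{Duke Math. J.} 111 (2002), 287--317. arXiv:math/0009241.

\bibitem[Tho97]{Tho} R.~W.~Thomason. The classification of triangulated subcategories. \emph{Compositio Math.} 105 (1997), 1--27.

\bibitem[Var93]{Var} A.~Varchenko. Bilinear form of real configuration of hyperplanes. \emph{Adv. Math.} 97 (1993), 110--144.

\bibitem[VG87]{VG} A.~N.~Varchenko and I.~M.~Gelfand. Heaviside functions of a configuration of hyperplanes. \emph{Funct. Anal. Appl.} 21 (1987), 255--270.

\end{thebibliography}

\end{document}
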